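# One rectangle per edge: a short proof of Budd's bijection between rigid and colorful quadrangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budd proved that an explicit drawing rule $\Psi$ is a bijection from rigid quadrangulations of the disk to colorful quadrangulations of the sphere, sending turning numbers to labels. We give a short, self-contained proof based on one observation: pushing a side of a rectilinear disk across one strip corresponds to Tutte's deletion of the root edge. The same induction proves Budd's refinement to arbitrary bases.

## 1. The theorem

### Definitions

A *polygon* is an oriented compact flat disk bounded by horizontal and vertical *sides*, which meet at *convex* corners (angle $\pi/2$) and *concave* corners (angle $3\pi/2$). It is immersed in the plane and may overlap itself. By Gauss–Bonnet,

$$\#\text{convex corners}-\#\text{concave corners}=4. \tag{1}$$

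Prolong the two sides at each concave corner until they hit the boundary. These prolongations are the *rays*. The polygon is *rigid* if no ray ends at a corner. The rays then cut it into rectangles, and the resulting maps are exactly the *rigid quadrangulations* of [B].

The horizontal rays alone cut the polygon into rectangles called *rows*, and the vertical rays cut it into *columns*. Both are called *strips*. A strip has two *ends*, which lie on the boundary, and two *walls*. A *line* of a strip runs through its interior from end to end, parallel to the walls. The *length* of a side is the number of strips ending on it.

Two rigid polygons give the same quadrangulation exactly when they differ in the widths of their strips, and we identify such polygons. Any distances chosen in the constructions below affect only these widths. Let $\mathcal R$ be the set of rigid polygons rooted at a convex corner, drawn as a bottom right corner.

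A *labelled map* is a planar map with integer vertex labels that differ by $1$ along each edge. A face is *colorful* if its labels read $(r-1,r,r+1,r)$ for some $r$. Let $\mathcal C$ be the set of labelled maps with all faces colorful and with a marked face labelled $(0,1,2,1)$. Equivalently, as in [B], one roots the map at the edge from $1$ to $0$ that has this face on its right.

Given perpendicular axis directions $\alpha$ and $\beta$, a *bounce path* moves in direction $\alpha$ as far as the polygon allows, then in direction $\beta$, then $\alpha$, and so on. Our bounce paths start along a line, and the remainder is called the *tail*. Whenever the path hits a side, it follows that side to a corner. It stops if the corner is convex, and otherwise continues along a ray. It is monotone in the plane, so it does stop.

**The map $\Psi$.** Let $D\in\mathcal R$. From the centre of each strip, start a bounce path in each of the two directions along the strip, with $\beta$ pointing away from the root. Draw these paths on the *double* of $D$, the sphere made of a front and a back copy of $D$. Vertical segments go on the front and horizontal segments on the back.

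We will see that the tails merge into trees, each containing one convex corner. Contract these trees or, equivalently, pull the merged paths slightly apart. The result is $\Psi(D)$. Its vertices are the non-root convex corners, and it has one edge per strip. Mark the face containing the root corner. Label each vertex $c$ by its *turning number*: the number of convex minus concave corners strictly between the root and $c$, going counterclockwise.

**Theorem A** (Budd [B, Theorem 2]). *With the turning numbers as labels, $\Psi(D)$ is a well-defined element of $\mathcal C$, and $\Psi:\mathcal R\to\mathcal C$ is a bijection.*

### Previous work and what is new

To my knowledge, the only previous proof is Budd's [B, §§2.1–2.5]. It introduces partial rigid quadrangulations and colorful quadrangulations with holes. On both sides it classifies exploration steps by words of arbitrary length, each word encoding a ring of faces. It then traces all the edges of a ring through the double, and reaches Theorem A by expanding and zipping the root. A further argument with ascent paths [B, §2.7] gives the refinement to bases with several sides [B, Theorem 5].

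Bousquet-Mélou and Elvey Price enumerated $\mathcal C$ [BE1, BE2]. Zonneveld [Z] and Albenque, Duchi and Schabanel [ADS] found bijections with trees, and Ang [A] used Budd's exploration to obtain a scaling limit.

The new ingredient here is a reversible *push*, which removes one rectangle from a polygon and one edge from its map. Only one edge therefore has to be located at each step. We need no partial objects, rings, words, zipping or ascent paths, and one induction proves both Theorem A and its refinement. We also prove that the paths do not cross, which [B] asserts when defining $\Psi$.

The bases and their boundary labels are taken from [B], and our legs extend the auxiliary paths of [B, §2.4]. Root-edge deletion is due to Tutte [T]. No result of these papers is assumed.

Sections 2 and 3 contain the whole proof. Section 4 adds Budd's dictionary of statistics and the generating function.

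## 2. Polygons with a base

A *profile* is a sequence $\ell=(\ell_j)_{j\in\mathbb Z}$ of nonnegative integers whose support is a finite interval $\{m,\dots,k\}$. Let $\mathcal R(\ell)$ be the set of rigid polygons with a marked boundary arc, the *base*, that runs clockwise from one convex corner to the next and consists of sides $b_m,\dots,b_k$ of lengths $\ell_m,\dots,\ell_k$. We take $b_j$ horizontal for odd $j$.

The *vertices* are the convex corners off the base. A vertex $c$ has label

$$\tau(c)=m-1+A=k-B. \tag{2}$$

Here $A$ counts convex minus concave corners strictly between the first endpoint of the base and $c$, going counterclockwise. Likewise $B$ counts them between $c$ and the last endpoint. The two expressions agree by (1).

A strip is *free* if it does not end on the base.

**Lemma 1.** *(a) Two sides are joined by at most one strip. (b) No strip has both ends on the base. (c) Every strip that crosses a non-free strip is free.*

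*Proof.* For (a), lines of two such strips would bound a rectangle, and it would contain a ray with neither end at a corner. If (b) or (c) failed, then a line, or two parts of lines forming an L, would join the base to itself. Together with an arc of the base, this would bound a polygon with at most three convex corners, contradicting (1). ∎

For each free strip, draw two bounce paths as before, with $\beta$ pointing away from the base. In each non-free strip, choose two lines. Along each of them start a bounce path from the base, with $\beta$ pointing away from the other line. These paths are the *legs*. Draw everything on the double, as before. The exact position of a line within its strip is immaterial.

**Lemma 2.** *Tails avoid the base, and two tails that meet coincide from then on.*

*Proof.* A path hits a side along a *chord* $\gamma$, meaning a line or a ray. It then turns into one of the two parts into which $\gamma$ cuts the polygon. Call the other part, including $\gamma$, the *rear* of $\gamma$. The next segment is perpendicular to $\gamma$, so it leaves the rear and cannot return to it. If this segment ends with a ray $\gamma'$, the path then resumes the direction of $\gamma$, so the rear of $\gamma'$ contains that of $\gamma$.

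For the paths of a free strip, the base lies in the first rear and misses the first chord. For a leg, the first segment of the tail follows a wall of a strip that crosses the leg's own strip. That strip is free by Lemma 1(c), and its midline separates this wall from the base. So the segment misses the base, and the base, being connected, lies in the second rear if there is one.

Hence tails avoid the base. Moreover, every rear contains the base, except the first rear of a leg, which at least meets it.

Two tails can meet without merging only by heading towards each other, either along one side or along the two sides of a concave corner. The chords they have just left then have disjoint rears, so both chords are lines of legs. These lines, an arc of the base and the boundary arc between their far ends bound a polygon with just four convex corners. By (1) it is a rectangle, so by Lemma 1(a) the lines lie in the same strip. But the two legs of a strip turn away from each other. ∎

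The tails therefore form trees with one vertex each. Contract them. This gives a picture $\Phi(D)$ on the sphere, consisting of the base, the labelled vertices, one edge per free strip, and the legs.

We now describe the pictures that should arise. A *diagram* of profile $\ell$ consists of the following, up to orientation-preserving homeomorphism of the sphere:

- An oriented arc, the base, divided into sides $b_m,\dots,b_k$. Its right and left banks are called front and back.
- A labelled map disjoint from the base. Every face is colorful, except possibly the *outer* face, which contains the base.
- Non-crossing legs from the base to the corners of the outer face, one to each corner. Exactly $\ell_j$ pairs of legs leave $b_j$, on the front for odd $j$ and on the back for even $j$. In their order along the base, they end at labels $j-1,j,\dots,j-1,j$.

Let $\mathcal C(\ell)$ be the set of these diagrams. For the zero profile, $\mathcal R(0)=\mathcal C(0)$ consists of a single vertex, whose label will be fixed by context.

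**Theorem B.** *For every profile $\ell$, the map $\Phi$ is a bijection from $\mathcal R(\ell)$ to $\mathcal C(\ell)$.*

**Theorem B implies Theorem A.** Cut a small square out of the root corner of $D\in\mathcal R$. The notch is a base with $\ell_1=\ell_2=1$. No ray ends on such a base, so filling the notch is the inverse operation, and $\mathcal R\cong\mathcal R(1,1)$. The free strips, vertices and labels of the notched polygon are the strips, non-root convex corners and turning numbers of $D$. By Lemma 2 their paths avoid the notch, so they are the paths defining $\Psi(D)$. Finally, the outer face of a diagram in $\mathcal C(1,1)$ reads $(0,1,2,1)$, so $\mathcal C(1,1)=\mathcal C$. ∎

For $m=1$, Theorem B is also Budd's refinement [B, Theorem 5]. His map $\Psi^{\mathrm b}(D)$ is $\Psi(D)$ with the edges of non-free strips and the last endpoint of the base deleted, which is the map in $\Phi(D)$. Reading the legs forwards along the front and then backwards along the back gives his boundary labels $\mathsf{Walk}^{(\ell_1,\dots,\ell_k)}$. The first leg marks the root.

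## 3. Proof of Theorem B

Fix $\ell\neq0$ and any $i$ with $\ell_i>0$. Let $\delta_j$ be the sequence with a single $1$ in position $j$. Put

$$\ell^-(a)=(\dots,\ell_{i-1},a,0,0,\dots),\qquad \ell^+(a)=(\dots,0,0,a,\ell_{i+1},\dots),$$

with $a$ in position $i$. For both $\mathcal X=\mathcal C$ and $\mathcal X=\mathcal R$ we give a bijection

$$\mathcal X(\ell)\;\cong\;\mathcal X(\ell+\delta_{i+1})\;\sqcup\;\mathcal X(\ell+\delta_{i-1})\;\sqcup\bigsqcup_{a+a'=\ell_i-1}\mathcal X(\ell^-(a))\times\mathcal X(\ell^+(a')). \tag{3}$$

It lowers the total number of edges, respectively free strips, by one. We then check that $\Phi$ carries one bijection to the other. Theorem B follows by induction on this number, which vanishes only for $\ell=0$.

Assume that $i$ is odd. For even $i$, rotate by a quarter turn and exchange the words "front" and "back". Draw $b=b_i$ with the polygon above it, so that the base runs along $b$ from right to left. The left endpoint $x$ of $b$ is concave exactly when $\ell_{i+1}>0$. The right endpoint $y$ is concave exactly when $\ell_{i-1}>0$.

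### Step 1. Deleting an edge

In a diagram, no leg leaves the back of $b$. Let $\lambda$ and $\mu$ be the two consecutive legs that flank this gap. Thus $\lambda$ is the first leg of $b_{i+1}$ if $\ell_{i+1}>0$, and the leftmost leg of $b$ otherwise. In either case it ends at label $i$. Symmetrically, $\mu$ ends at label $i-1$. Delete the outer edge $e$ between their corners.

**If $e$ borders an inner face,** two new outer corners appear. The face is colorful, so their labels, read from $\mu$ to $\lambda$, are $(i,i+1)$ or $(i-2,i-1)$. Give them a new pair of legs, at the start of $b_{i+1}$ or at the end of $b_{i-1}$ respectively. We obtain an element of $\mathcal C(\ell+\delta_{i+1})$ or $\mathcal C(\ell+\delta_{i-1})$.

**If $e$ is a bridge,** continue around the outer face from $\lambda$. We must traverse $e$ again, now from label $i$ to label $i-1$. We first meet the legs of the sides $b_j$ with $j>i$, whose labels are at least $i$. Then come the legs of $b$, and then those with $j<i$, whose labels are at most $i-1$. So the second traversal of $e$ lies between the two legs of one of the $\ell_i$ pairs on $b$. Erase this pair and cut the base there. If $a$ pairs of $b$ lie to its right and $a'$ to its left, we obtain an element of $\mathcal C(\ell^-(a))\times\mathcal C(\ell^+(a'))$.

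Conversely, take any element of the right side of (3). In the first two cases, erase the extra pair of legs. In the third, join the two bases by an arc carrying a new pair; a single vertex gets label $i$ on the left and $i-1$ on the right. There is exactly one way to complete the picture so that:

> $(\ast)$ The edge $e$ bounds an empty triangle with $\lambda$, $\mu$ and the base. In the third case, its other side bounds an empty triangle with the new pair of legs and the base.

The result lies in $\mathcal C(\ell)$, and this operation inverts the deletion.

### Step 2. Pushing a side

Let $D\in\mathcal R(\ell)$. Let $S$ be the row along $b$, which is free by Lemma 1(c). Let $Q$ be the part of $S$ directly above $b$.

By rigidity, the maximal horizontal segment containing the upper wall of $S$ consists of one side $s$ and the rays prolonging it. So there are three possibilities. The top of $Q$ lies on a ray coming from the left, or lies on a ray coming from the right, or overlaps $s$.

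In the figure the base is drawn with `#`, the corner $x$ is concave, and $y$ is convex.

```
Passing a ray
     |              |              |              |
     |              |              |.....##########
     |              |              |  S' #
+----w..............|   -->   +----w.....#
|  S       :   Q    |         |          #
|..........x########y         |          #
|          #   b              |          #

Hitting a side
|      D+      |    |   D-  |         |      D+      |    |   D-  |
|..............+-s--+.......|   -->   |......#########    #########
|  S   :       : K  :       |         |      #
|......x####################y         |      #
|      #         b                    |      #
```

**Passing a ray.** Suppose the ray comes from a corner $w$ on the left. Make $Q$ slightly taller and remove it. The top of $Q$ becomes the new $b_i$.

If $x$ is concave, then $b_{i+1}$ is prolonged and now stops the ray from $w$. If $x$ is convex, then $w$ is the upper left corner of $S$. It becomes the convex endpoint of the base, with a new side $b_{i+1}$ above it. Either way, one thin new row $S'$ ends on $b_{i+1}$. The length of $b_{i-1}$ is unchanged, because the ray has been cut off.

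The new horizontal rays lie on lines of the row above $Q$, so they do not end at corners. We have obtained a polygon $D'\in\mathcal R(\ell+\delta_{i+1})$.

Conversely, take any such $D'$ and glue a rectangle $Q$ under its side $b_i$, choosing widths as follows. The left side of $Q$ covers the end of the first strip on $b_{i+1}$ and reaches slightly beyond it. If $b_{i-1}$ exists, the right side of $Q$ covers only part of the end of its last strip.

A ray from the right is symmetric and gives $\mathcal R(\ell+\delta_{i-1})$.

**Hitting a side.** By Lemma 1, exactly one column $K$ joins $b$ to $s$, and $s$ is not in the base. Let $a$ and $a'$ be the numbers of columns on $b$ to the right and to the left of $K$. Removing $Q$ leaves a right piece $D^-$ and a left piece $D^+$.

The left piece was attached along the top of $Q$ to the left of $K$ and, if $x$ is concave, along the left side of $Q$. This arc, continued by $b_{i+1},\dots,b_k$, is its base. Its rays are parts of old rays, and $D^+\in\mathcal R(\ell^+(a'))$. If $a'=0$ and $x$ is convex, we let $D^+$ be the upper left corner of $Q$, which is a vertex of label $i$ by (2). Symmetrically, $D^-\in\mathcal R(\ell^-(a))$.

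Conversely, attach any such $D^+$ at the upper left corner of a rectangle $Q$. Its side $b_i$, if present, goes along the top of $Q$. If $b_{i+1}$ is present, the left side of $Q$ covers part of the end of its first strip. Attach $D^-$ symmetrically, leaving a gap on the top of $Q$.

Both gluings produce rigid polygons. Indeed, each new or prolonged ray ends at a non-corner point of the boundary in $Q$, or continues along an old ray or a line. The glued polygon has profile $\ell$, and pushing its side $b$ removes exactly $Q$. So gluing and pushing are inverse, and (3) holds for $\mathcal R$.

### Step 3. Pushing is deleting

Call $D'$, or $D^-$ and $D^+$, the *pieces*. They have the same vertices as $D$. The labels also agree, since for each piece one of the two expressions in (2) is unchanged.

In the push, the row $S$ disappears: its remains merge with the rows below. Apart from this, either $S'$ is created or $K$ disappears. All other strips persist, and we can use the same lines and the same directions $\beta$ for them, shortening the lines that cross $Q$. By Lemma 2, the tails in a piece avoid its base. Away from its base a piece coincides with $D$, so these are also the tails in $D$.

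Thus $\Phi(D)$ is obtained from the diagrams of the pieces by erasing the legs of $S'$ or adding those of $K$, and adding the edge $e$ of $S$. It remains to check $(\ast)$.

Start on the back of $Q$, in the empty region below the midline of $S$, and look to the left.

- **If $x$ is concave,** $\lambda$ runs in the row just below $S$, across the ray from $x$. The two rows end on the same side, where $\lambda$ turns up and joins the tail of $S$. The ray carries no tail, since it starts on the base. So the back is empty between $\lambda$ and the midline of $S$.
- **If $x$ is convex,** the tail of $S$ climbs the left wall of the leftmost column on $b$. The leg $\lambda$ climbs this column, turns left, and joins that tail at the column's upper left corner. The front is empty between them. This region opens onto the back of $Q$ through the boundary segment just above $x$, which carries no tail because such a tail would run into $x$.

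The same holds on the right. The three regions together form the first triangle of $(\ast)$.

When a side is hit, the legs of $K$ reach $s$, run in opposite directions along the upper wall of $S$, and join the tails of $S$ at its upper corners. By Lemma 2, no tail covers the part of $s$ between the two legs. So the front of $K$ between its legs and the back of the upper half of $S$ form the second triangle.

Hence $\Phi(D)$ arises from the diagrams of the pieces by the inverse operation of Step 1. By induction, $\Phi(D)\in\mathcal C(\ell)$ and $\Phi$ is bijective. This proves Theorem B, and with it Theorem A. ∎

## 4. Complements

### 4.1 The dictionary

Budd's dictionary can now be read from the drawing, without any exploration. We recall his terms.

An edge is *even* or *odd* according to its smaller label. A *level line* is a cycle of the dual map that crosses only edges with the same pair of labels. It is *increasing* if the centre of the marked face lies on its lower-labelled side, and *decreasing* otherwise. Each face has two even edges with equal labels and two odd edges with equal labels, so each edge is crossed by exactly one level line.

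A side $s$ of $D\in\mathcal R$ is *tangential* if shortest paths from its points to the root start along $s$. It is *left-tangential* if they start counterclockwise, and *right-tangential* otherwise. Shortest paths bend only around concave corners, and they meet every straight segment in a connected set. Hence $s$ is tangential exactly when one of its endpoints, say $u$, is the root or is a concave corner whose ray prolonging $s$ separates $s$ from the root. If the other endpoint is convex, it is called a left- or right-*tangential corner*, and its *degree* is the length of $s$.

**Theorem C** (Budd [B, Theorem 4]). *Under $\Psi$:*

1. *Non-root convex corners, rows and columns correspond to vertices, even edges and odd edges.*
2. *Left- and right-tangential sides correspond to increasing and decreasing level lines.*
3. *Left- and right-tangential corners of degree $d$ correspond to local maxima and minima of degree $d$.*
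4. *The root corner and the concave corners correspond to the faces.*

*Proof.* Modulo $4$, the labels of top right, top left, bottom left and bottom right corners are $0,1,2,3$. The edge of a row joins two top or two bottom corners. The edge of a column joins two left or two right corners. This gives item 1.

For a tangential side $s$, let $X(s)$ be $s$ together with the ray, if any, that prolongs it away from $u$.

*The midline of each column meets exactly one horizontal $X(s)$.* The rows form a tree, with adjacency across horizontal rays, rooted at the row containing the root corner. The wall of a row that faces the root consists of the ray leading to its parent, if it has one, and possibly a segment $X(s)$. Each horizontal $X(s)$ occurs once in this way. The rows crossed by a column form a path in the tree. The midline meets the parent ray of each of them except the one nearest the root, where it meets an $X(s)$.

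*These columns give one level line for each $s$.* Say that $s$ lies at the bottom of a row $U$ and runs left from $u$, so that it is left-tangential. Let $\kappa$ be a slightly slanted segment in the lower half of $U$, from a point of $s$ next to $u$ to the left end of $U$.

No tail meets $\kappa$. Indeed, each segment of a tail moves away from a chord whose rear contains the root, so tails traverse strips only away from the root. A tail running along $s$ at the start of $\kappa$ would therefore move left, but no chord ends between this point and $u$. A vertical segment meeting $\kappa$ would move up. It cannot come from below $X(s)$, where moving up leads towards the root. Nor can it start on $X(s)$, since a path arriving along $X(s)$ turns down.

The two copies of $\kappa$ thus form a closed curve that crosses exactly the edges of the columns meeting $X(s)$, once each. These edges are all odd, so the curve is a level line. On the side away from the root they end at bottom left corners, and on the other side at top left corners. Hence the level line is increasing. The other positions of $s$ follow by rotation and reflection; reflection exchanges left with right and increasing with decreasing. This gives item 2.

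If the far endpoint of $s$ is convex, the curve cuts off that single vertex, whose degree is then the length of $s$. Otherwise the ray in $X(s)$ cuts off at least two vertices, by (1). Local extrema are exactly the vertices cut off alone by a level line, which gives item 3.

Finally, pull the paths apart into the open front and back, so that they miss the concave corners. Every face contains an arc of one of the curves above, with $s$ horizontal. This arc either passes next to $u$ or crosses, on the front, a vertical ray that carries no tail. So the face contains $u$ or the origin of that ray. If there are $n$ vertices, there are $n-2$ faces and, by (1), $n-3$ concave corners. Each face therefore contains exactly one corner that is concave or the root. ∎

### 4.2 The generating function

For completeness we derive the formula of [B, Theorem 1]. No novelty is claimed here: the series is due to [BE1], and the recursion is [BE2, Proposition 9.3].

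Let $f_p$ and $g_p$ count $\mathcal C(p)$ and $\mathcal C(p,1)$ with weight $t$ per vertex, so $f_0=t$. For $p\ge1$,

$$f_p=2g_p+\sum_{a+a'=p-1}f_af_{a'},\qquad g_p=\sum_{j,h\ge0}\binom{j+h}{j}f_{p+j}f_h .$$

The first identity is (3), combined with the symmetry that reflects labels. For the second, follow the level line between the two outer edge-sides labelled $(1,2)$. It passes through $j$ faces containing label $0$ and $h$ faces containing label $3$, in any order. Deleting the crossed edges leaves two arbitrary maps with alternating boundaries of lengths $2(p+j)$ and $2h$.

Put $W(z)=\sum_{p\ge0}f_pz^{-p-1}$ and $V=W(z)+W(1-z)$. The coefficient of each power of $t$ is rational in $z$, with poles only at $0$ and $1$. The two identities say that $V-V^2$ has at most a simple pole at $z=0$. It is also symmetric under $z\mapsto1-z$ and vanishes at infinity. Hence $V-V^2=R/(z(1-z))$ for some series $R(t)$ without constant term, and

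$$V=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}\left(\frac{R}{z(1-z)}\right)^{n+1}.$$

The coefficients of $z^{-1}$ and $z^{-2}$ at $z=0$ give

$$t=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}^2R^{n+1},\qquad f_1=\frac{t-R}{2}.$$

By Theorem A, rigid quadrangulations counted by non-root convex corners have generating function

$$g_1=\tfrac12(f_1-t^2)=\tfrac14\,(t-2t^2-R).$$

By the singularity analysis in [BE1, Theorem 1.2], the coefficient of $t^n$ in this series is asymptotic to $(4\pi)^n/(16n^2\log^2n)$.
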